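\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\vx}{\operatorname{val}_X}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\efont}{\mathbf{E}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\etsh}[1]{\et^{\Gamma_k\textup{-sh},#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\NumberTheoremsIn{section}

\title[Decompletion via group algebras]
{Decompletion of cyclotomic perfectoid fields via group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Rozensztajn proved that the fields $E\dpar{X^{1/p^m}}$ can be
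recovered from the completion of their union, as spaces of super-H\"older
vectors for the cyclotomic action of $\Zp^\times$. We give a short,
self-contained proof of their theorem, for every prime $p$ and every field $E$
of characteristic $p$. Modulo $X^{p^n}$, the ring of integers of the completion
is the group algebra of $\Qp/p^n\Zp$, and $\Zp^\times$ permutes its basis. The
theorem follows by comparing coefficients in this basis.
\end{abstract}

\subjclass{11S; 12J; 13J; 22E}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a field $E$ of characteristic $p$, not necessarily perfect.
Write $\efont_m = E\dpar{X^{1/p^m}}$ and $\efont=\efont_0$. Completing the
union $\efont_\infty$ of the $\efont_m$ for the $X$-adic valuation $\vx$ gives
a field $\et$, on which $a \in \Zp^\times$ acts through the substitutions
$1+X^{1/p^m} \mapsto (1+X^{1/p^m})^a$. In \cite{BR22}, Berger and Rozensztajn
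answer the following question, which they credit to Rodr\'{\i}guez Camargo.

\begin{enonce*}{Question}
Do the valuation and the group action single out the subspaces $\efont$ and
$\efont_\infty$ of $\et$?
\end{enonce*}

Their answer uses the rate at which $a \cdot f$ tends to $f$ when $a$ tends to
$1$. Put $\Gamma_n = 1+p^n\Zp$, and fix $k \geq 1$, with $k \geq 2$ when $p=2$.
An element $f$ of $\et$ lies in $\etsh{\lambda}$ if
$\vx(a \cdot f - f) - p^{\lambda+i}$ is bounded below as $i \geq 0$ and
$a \in \Gamma_{k+i}$ vary. The union $\et^{\sh}$ of these spaces over
$\lambda \in \RR$ is the space of super-H\"older vectors. The purpose of this
note is to give a simpler proof of their main result (theorem 2.9 of
\cite{BR22}).

\begin{enonce*}{Theorem}
The space $\etsh{k-m}$ is equal to $E\dpar{X^{1/p^m}}$ for every $m \geq 0$, and
$\et^{\sh}$ is equal to $\efont_\infty$.
\end{enonce*}

We know of three earlier proofs. The original one has two stages. A Taylor
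expansion and a descent on the level determine which elements of
$\efont_\infty$ are super-H\"older for a given $\lambda$. Colmez' Tate traces
\cite{C08}, with their uniform bound and their equivariance, then carry the
result over to $\et$. The proof in \cite{BR25}, which applies when $E=\Fp$ and
$p \neq 2$, keeps the first stage. It replaces the traces with the theory of the
field of norms and Le Borgne's form \cite{LB10} of the theorem of Ax. Finally,
for $E=\Fp$, Porat \cite{P24} deduces the equality $\et^{\sh}=\efont_\infty$
from characteristic $0$, using a vanishing theorem for higher locally analytic
vectors. The last two methods also apply in situations that we do not consider.

The proof below needs none of these tools, and has no separate stage for
$\efont_\infty$. Let $\et^+$ be the ring of integers of $\et$, and let $T=1+X$.
The powers $T^r$, with $r \in \Qp/p^n\Zp$, form a basis of
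$\et^+/X^{p^n}\et^+$, and $a \cdot T^r = T^{ar}$. If $r \notin \Zp$, then $r$
and $r+p^{n-1}$ lie in the same $\Gamma_n$-orbit. So in a $\Gamma_n$-invariant
class, the part with exponents outside $\Zp$ is killed by
$T^{p^{n-1}}-1 = X^{p^{n-1}}$, and is therefore divisible by $X^{p^n-p^{n-1}}$.
Letting $n$ grow gives the theorem.

The powers $T^r$ are standard. They underlie Colmez' construction of the traces
(\S 8.2 of \cite{C08}), and our lemma \ref{basis} is a finite level form of the
dictionary between power series and measures (see \cite{C10}). The plan of
approximating an almost invariant element at each level, and then passing to
the limit, is that of \S 2.2 of \cite{BR25}, where the approximation comes from
the theorem of Ax. Our contribution is to obtain such an approximation directly
from the permutation action (prop \ref{approx}). No result from the literature
is used in the proofs.

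The theorem is proved in \S\S\ref{secsh}--\ref{secdec}. In \S\ref{secgap}, we
add a sharper statement that comes out of the same argument.

\section{Super-H\"older vectors}
\label{secsh}

This section sets up the notation and records the elementary estimate that
gives the inclusion $\efont \subset \etsh{k}$.

\subsection{The field $\et$ and its automorphisms}

We define $\efont_m = E\dpar{X^{1/p^m}}$ for all $m \in \ZZ$. These fields are
complete, hence closed in $\et$. A superscript $+$ denotes the ring of
integers, and $f \equiv g \bmod X^s$ means that $\vx(f-g) \geq s$. The group
$\Zp^\times$ acts on $\et$ by $E$-algebra automorphisms that preserve $\vx$.

For $r \in \Qp$, choose $j \geq 0$ such that $p^j r \in \Zp$, and use the
binomial series to define
\[ T^r = (1+X^{1/p^j})^{p^j r} \in \efont_j^+. \]
This does not depend on $j$, since $E$ has characteristic $p$. For
$r,s \in \Qp$, $a \in \Zp^\times$, $b \in \Zp$ and $n \geq 0$, we have
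\begin{equation}
\label{rules}
T^{r+s} = T^r T^s, \qquad a \cdot T^r = T^{ar}, \qquad
T^{p^n b} = (1+X^{p^n})^b \equiv 1 \bmod X^{p^n}.
\end{equation}

The $E$-linear substitution $\phi : f(X) \mapsto f(X^p)$ maps $\efont_m$ onto
$\efont_{m-1}$ and multiplies valuations by $p$, so it extends to an
automorphism of $\et$. It commutes with each $a \in \Zp^\times$, as both
composites send $T^r$ to $T^{par}$.

\subsection{The super-H\"older condition}

Recall that $\Gamma_n = 1+p^n\Zp$ for $n \geq 1$, and that $k$ is fixed as in
the introduction.

\begin{defi}
\label{defsh}
For $\lambda \in \RR$, the space $\etsh{\lambda}$ consists of those $f \in \et$
for which there is a $\mu \in \RR$ such that
\[ \vx(a \cdot f - f) \geq p^{\lambda+i} + \mu
\quad \text{for all $i \geq 0$ and all $a \in \Gamma_{k+i}$.} \]
We write $\et^{\sh}$ for the union of these spaces, which grow as $\lambda$
decreases.
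\end{defi}

In \cite{BR22}, the inequality is imposed on $\vx(a \cdot f - b \cdot f)$, for
all $a,b \in \Gamma_k$ whose coordinates $p^{-k}\log a$ and $p^{-k}\log b$ agree
modulo $p^i$, that is, such that $a/b \in \Gamma_{k+i}$. This is the same
condition, because $b$ acts by an isometry.

Since $\vx(a \cdot \phi(f) - \phi(f)) = p \cdot \vx(a \cdot f - f)$, we have
\begin{equation}
\label{frob}
\phi^m(\etsh{\lambda}) = \etsh{\lambda+m} \quad \text{and} \quad
\phi^m(\efont_m) = \efont \qquad \text{for all $m \in \ZZ$.}
\end{equation}

\begin{lemm}
\label{easy}
If $n \geq 1$, $a \in \Gamma_n$ and $h \in \efont$, then
$\vx(a \cdot h - h) \geq p^n - 1 + \vx(h)$.
\end{lemm}

\begin{proof}
By \eqref{rules}, $a \cdot X - X = T(T^{a-1}-1)$ is divisible by $X^{p^n}$.
Thus $a \cdot X = uX$, with $u$ in the multiplicative group
$1+X^{p^n-1}\efont^+$. For every $j \in \ZZ$, the element
$a \cdot X^j - X^j = (u^j-1)X^j$ then has valuation at least $p^n-1+j$. Now sum
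over the monomials of $h$.
\end{proof}

\section{Decompletion}
\label{secdec}

We first show that an element of $\et^+$ that is fixed by $\Gamma_n$ modulo
$X^{p^n}$ is close to $\efont^+$. We then deduce the theorem.

\subsection{Invariants modulo $X^{p^n}$}

Take $n \geq 1$. By \eqref{rules}, the class of $T^r$ modulo $X^{p^n}$ depends
only on the class of $r$ modulo $p^n\Zp$.

\begin{lemm}
\label{basis}
The classes of the $T^r$, for $r \in \Qp/p^n\Zp$, form an $E$-basis of
$\et^+/X^{p^n}\et^+$.
\end{lemm}

\begin{proof}
As $\efont_\infty^+$ is dense in $\et^+$, this quotient is the increasing union
of its subspaces $\efont_j^+/X^{p^n}\efont_j^+$, for $j \geq 0$. With
$Y = X^{1/p^j}$, such a subspace is $E[Y]/(Y^{p^{n+j}})$. It has the basis
$(1+Y)^i = T^{i/p^j}$, with $0 \leq i < p^{n+j}$, and these exponents $i/p^j$
are a set of representatives of $p^{-j}\Zp/p^n\Zp$.
\end{proof}

\begin{prop}
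\label{approx}
Let $g \in \et^+$ satisfy $a \cdot g \equiv g \bmod X^{p^n}$ for all
$a \in \Gamma_n$. Then there is an $h \in \efont^+$ with
$\vx(g-h) \geq p^n - p^{n-1}$.
\end{prop}

\begin{proof}
Use lemma \ref{basis} to write $g \equiv \sum_r c_r T^r \bmod X^{p^n}$, a finite
sum over $r \in \Qp/p^n\Zp$ with $c_r \in E$. Since $a \cdot T^r = T^{ar}$, the
hypothesis says that $c_{ar} = c_r$ for all $a \in \Gamma_n$. If
$r \in \Qp \setminus \Zp$, then $1/r \in p\Zp$, so we may take
$a = 1+p^{n-1}/r$. This gives
\[ c_{r+p^{n-1}} = c_r \qquad \text{for all $r \notin \Zp$.} \]
Let $h = \sum_{r=0}^{p^n-1} c_r T^r \in \efont^+$, so that
$g-h \equiv \sum_{r \notin \Zp} c_r T^r \bmod X^{p^n}$. Translation by $p^{n-1}$
permutes the indices of this last sum and preserves its coefficients. The class
of $g-h$ is therefore unchanged by multiplication by
$T^{p^{n-1}} = 1+X^{p^{n-1}}$. In other words,
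$X^{p^{n-1}}(g-h) \equiv 0 \bmod X^{p^n}$.
\end{proof}

\begin{rema}
One can think of $c_r$ as the mass of the ball $r+p^n\Zp$ for an $E$-valued
measure on $\Qp$. Outside $\Zp$, each coset of $p^{n-1}\Zp$ splits into $p$
balls of equal mass, and so has mass zero. The mechanism is thus the one that
rules out a nonzero $E$-valued Haar measure on $\Zp$.
\end{rema}

\subsection{The super-H\"older vectors of $\et$}

\begin{theo}
\label{main}
For every $m \in \ZZ$, the space $\etsh{k-m}$ is $\efont_m$. Consequently,
$\et^{\sh} = \efont_\infty$.
\end{theo}

\begin{proof}
By \eqref{frob}, it is enough to treat $m=0$. Lemma \ref{easy} shows that
$\efont \subset \etsh{k}$.

Conversely, take $f \in \et$ and $\mu \in \RR$ such that
$\vx(a \cdot f - f) \geq p^n + \mu$ for all $n \geq k$ and $a \in \Gamma_n$.
Choose an integer $d$ with $d+\mu \geq 0$ and $d+\vx(f) \geq 1$, and let
$g = X^d f \in \et^+$. We have
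\begin{equation}
\label{leibniz}
a \cdot g - g = (a \cdot X^d)(a \cdot f - f) + (a \cdot X^d - X^d) f.
\end{equation}
If $n \geq k$ and $a \in \Gamma_n$, the first term on the right has valuation
at least $d+p^n+\mu$. By lemma \ref{easy}, the second has valuation at least
$p^n-1+d+\vx(f)$. Hence $a \cdot g \equiv g \bmod X^{p^n}$. For each
$n \geq k$, prop \ref{approx} now provides $h_n \in \efont^+$ with
$\vx(g-h_n) \geq p^n-p^{n-1}$. So $g = \lim h_n$ belongs to $\efont^+$, and $f$
belongs to $\efont$.

The last assertion follows by taking the union over $m$.
\end{proof}

\section{A gap in the rate of convergence}
\label{secgap}

For $f \in \efont$ and $a \in \Gamma_n$, the valuation of $a \cdot f - f$ is at
least $p^n$, up to a constant. Allowing $d$ to depend on $n$ in the proof above
shows that every other element of $\et$ loses a full factor of $p$, at all
sufficiently large levels.

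\begin{prop}
\label{gap}
If $f \in \et \setminus \efont$, there is a constant $C$ such that for every
large enough $n$, some $a \in \Gamma_n$ satisfies
$\vx(a \cdot f - f) < p^{n-1} + C$.
\end{prop}

\begin{proof}
Since $\efont$ is closed, there is an integer $C$ with $\vx(f-h) < C$ for all
$h \in \efont$. Let $n \geq 1$ be large enough that $d = p^n-p^{n-1}-C$
satisfies $d+\vx(f) \geq 1$. Suppose that
$\vx(a \cdot f - f) \geq p^{n-1}+C$ for all $a \in \Gamma_n$. By \eqref{leibniz}
and lemma \ref{easy}, the element $g = X^d f$ of $\et^+$ is then fixed by
$\Gamma_n$ modulo $X^{p^n}$. Prop \ref{approx} gives $h \in \efont^+$ with
$\vx(g-h) \geq d+C$. Thus $\vx(f-X^{-d}h) \geq C$, contrary to the choice of
$C$.
\end{proof}

The example $f = X^{1/p}$ shows that $p^{n-1}$ is the right order of growth. We
also obtain the spaces $\etsh{\lambda}$ for all real $\lambda$, a description
that can be extracted from props 2.4 and 2.10 of \cite{BR22} as well.

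\begin{coro}
If $m \in \ZZ$ and $k-m-1 < \lambda \leq k-m$, then
$\etsh{\lambda} = \efont_m$.
\end{coro}

\begin{proof}
By \eqref{frob} we may assume that $m=0$, and then
$\efont \subset \etsh{k} \subset \etsh{\lambda}$. If $f \in \etsh{\lambda}$,
there is a $\mu$ such that $\vx(a \cdot f - f) \geq p^{\lambda-k} p^n + \mu$ for
all $n \geq k$ and $a \in \Gamma_n$. As $p^{\lambda-k} > 1/p$, prop \ref{gap}
forces $f \in \efont$.
\end{proof}

\begin{thebibliography}{Col10}

\bibitem[BR22]{BR22}
L.~Berger and S.~Rozensztajn,
\emph{Decompletion of cyclotomic perfectoid fields in positive characteristic},
Ann. H. Lebesgue \textbf{5} (2022), 1261--1276.

\bibitem[BR25]{BR25}
L.~Berger and S.~Rozensztajn,
\emph{Super-H\"older vectors and the field of norms},
Algebra Number Theory \textbf{19} (2025), no.~1, 195--211.

\bibitem[Col08]{C08}
P.~Colmez,
\emph{Espaces vectoriels de dimension finie et repr\'esentations de de Rham},
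Ast\'erisque \textbf{319} (2008), 117--186.

\bibitem[Col10]{C10}
P.~Colmez,
\emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de
$\mathrm{GL}_2(\mathbf{Q}_p)$},
Ast\'erisque \textbf{330} (2010), 61--153.

\bibitem[LB10]{LB10}
J.~Le Borgne,
\emph{Optimisation du th\'eor\`eme d'Ax--Sen--Tate et application \`a un calcul
de cohomologie galoisienne $p$-adique},
Ann. Inst. Fourier \textbf{60} (2010), no.~3, 1105--1123.

\bibitem[Por24]{P24}
G.~Porat,
\emph{Locally analytic vectors and decompletion in mixed characteristic},
arXiv:2407.19791 (2024).

\end{thebibliography}

\end{document}
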